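# $D\le 26$ and the Physical Subspace of the Conformal-Gauge Two-Dimensional Quantum Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Abe–Nakanishi solution of the conformal-gauge two-dimensional quantum gravity is extended to vacua describing an infinitely long string, and its physical subspace is determined exactly. The field-equation anomaly is a Virasoro field with central charge $26-D$. In a long-string vacuum, the BRS cohomology is isometric to the state space of this field and $D-2$ transverse bosons. The theory is therefore free of negative-norm physical states if and only if $D\le26$, and it is purely transverse if and only if $D=26$. The physical states contain arbitrarily many unphysical quanta, and the series defining them is proved to converge in norm. In the original vacuum, the physical Hilbert space is one-dimensional for every $D$.

## 1. Introduction

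A bosonic string of finite length has no physical state of negative norm when the spacetime dimension $D$ is at most 26 [1,2]. At $D=26$ its physical states are transverse, as the BRS formalism also shows [3,4]. Below 26 there are additional longitudinal excitations, which form a Virasoro algebra with central charge $26-D$ [1,5]. These theorems do not cover the two-dimensional quantum gravity on the Minkowski plane, where the string has infinite length.

Abe and Nakanishi [6] solved the latter theory in the conformal gauge by constructing its Wightman functions. They found that the equation for the B-field is violated in this representation, and that the violation, called the field-equation anomaly, is proportional to $D-26$ in the two- and three-point functions. They also gave a BRS charge that is nilpotent for every $D$ [6,7]. The physical states were not determined. It thus remained open whether the anomaly is observable, and whether positivity restricts $D$ at all.

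Here we answer both questions. We allow a constant expectation value $\langle\partial_+\phi^M\rangle=p^M$; the vacuum of [6] has $p=0$. Physical states are defined by the Kugo–Ojima condition [8] in a Fock completion of the state space, described in Sec. 3. For each of the two chiralities, and for $D\ge2$, we prove the following.

**(A)** *For every null vector $p$, including zero, there is an explicit BRS-invariant solution. Its field-equation anomaly is a Virasoro field with central charge $26-D$ which commutes with the scalar and ghost fields.*

**(B)** *For $p\neq0$, the BRS cohomology is isometric to the state space of $D-2$ free bosons and of the anomaly field. The inner product on the physical subspace is positive semidefinite if and only if $D\le26$.*

**(C)** *For $p=0$, every physical state is a multiple of the vacuum up to a null vector. The same holds for $p\ne0$ if only polynomials in the smeared fields are applied to the vacuum.*

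Statement (B) is the main result. Its algebraic part follows the finite-string proofs [3,4,9], in which one inverts the linear part of the BRS charge and iterates. For a finite string the iteration stops, because each level is finite-dimensional. On the line, a given energy can be shared among arbitrarily many soft quanta, and (C) shows that polynomial states cannot suffice. The new ingredient is an estimate of the nonlinear part of the BRS charge which makes the infinite iteration converge at every energy.

Among related works, Bahns, Rejzner and Zahn [10] quantize the Nambu–Goto string around a classical solution in any dimension, as a formal power series. De Sabbata, Grassi and Porrati [11] study the BRS cohomology of $T\bar T$-deformed theories with discrete oscillator modes. Freidel and Kirklin [12] build a physical Hilbert space for a gravitational null ray from dressed operators. We know of no earlier convergent determination of the BRS cohomology of the infinite string.

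Section 2 recalls the operator algebra, and Sec. 3 represents it by oscillators. Sections 4 and 5 treat the Wightman functions and the BRS charge, and prove (A). The estimate is derived in Sec. 6. Statements (B) and (C) are proved in Secs. 7 and 8. Section 9 contains the discussion.

## 2. Basic formulation

The fields depending on $x^+$ and those depending on $x^-$ decouple [6]. We keep the former until the end of Sec. 8. We write $x=x^+$, denote $\partial_+$ by a prime, and write $b,c,\bar c$ for the B-field, the FP ghost and the FP antighost. The scalar fields enter only through $\phi'^M$, and their indices are contracted with $\eta^{MN}=\mathrm{diag}(-1,1,\dots,1)$. We put $X(f)=\int fX\,dx$ and $\hat f(k)=\int fe^{ikx}dx$.

The operator algebra found in [6] is

$$\{c(x),\bar c(y)\}=-\delta(x-y),\qquad [\phi'^M(x),\phi'^N(y)]=\tfrac i2\eta^{MN}\delta'(x-y),\tag{2.1}$$

$$i[b(f),X]=fX'+\Delta_Xf'X,\tag{2.2}$$

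where $\Delta_X=-1,2,1,2$ for $X=c,\bar c,\phi',b$, respectively. The other (anti)commutators vanish. The BRS transformation is

$$\delta_*c=-cc',\qquad\delta_*\bar c=ib,\qquad\delta_*\phi'=-(c\phi')',\qquad\delta_*b=0.\tag{2.3}$$

The field equation in question is $b=\tilde T$, with

$$\tilde T=\;:\!\phi'\!\cdot\phi'-i(2\bar cc'+\bar c'c)\!:\,.\tag{2.4}$$

By Wick's theorem, $\tilde T$ has the same commutators as $b$ with $c$, $\bar c$ and $\phi'$. It also satisfies the standard relation

$$i[\tilde T(f),\tilde T]=f\tilde T'+2f'\tilde T-\frac{D-26}{24\pi}f'''.\tag{2.5}$$

Define the anomaly field by $L=b-\tilde T$; in the notation of [6] it is $-\mathcal T^+$. It commutes with $c$, $\bar c$ and $\phi'$, and hence with $\tilde T$. Subtracting (2.5) from (2.2), as in the coset construction [13], we obtain

$$i[L(f),L]=fL'+2f'L-\frac{26-D}{24\pi}f'''.\tag{2.6}$$

Conversely, if $L$ commutes with the free fields and obeys (2.6), then $b=\tilde T+L$ obeys (2.2). We construct the representation in this way.

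## 3. Use of null directions in the target space

Write $\phi'=p+J$, where $p$ is a real constant and $\langle J\rangle=0$. As in [6], we take $\langle L\rangle=0$. BRS invariance requires $\langle b\rangle=0$, so that $p\cdot p=0$.

Choose real null vectors $\ell,\bar\ell$ with $\ell\cdot\bar\ell=1$ and $p=\epsilon\ell$, where $\epsilon$ is 1 or 0. Put

$$u'=\bar\ell\cdot J,\qquad w=2\,\ell\cdot J.$$

Let $J^m$ $(m=1,\dots,D-2)$ be the components of $J$ orthogonal to $\ell$ and $\bar\ell$.

We use a Fock space $\mathcal F$ with a *positive* scalar product $(\cdot,\cdot)$, norm $\|\cdot\|$, adjoint $*$ and vacuum $\Omega$. Its oscillators $a(k)$, $k>0$, are canonically normalized. Those labelled $c,\bar c$ are fermionic and the others are bosonic. With $d\mu=(2\pi)^{-1/2}dk$, set

$$\begin{aligned}
u&=\int_0^\infty\! d\mu\,(a_u^*e^{ikx}+ia_we^{-ikx}),& w&=\int_0^\infty\! d\mu\,(a_w^*e^{ikx}-ia_ue^{-ikx}),\\
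c&=\int_0^\infty\! d\mu\,(a_c^*e^{ikx}-a_{\bar c}e^{-ikx}),& \bar c&=\int_0^\infty\! d\mu\,(a_{\bar c}^*e^{ikx}-a_ce^{-ikx}),\\
J^m&=\int_0^\infty\! d\mu\,\sqrt{k/2}\,(a_m^*e^{ikx}+a_me^{-ikx}),& \rho&=\int_0^\infty\! d\mu\,\sqrt{k/2}\,(a_\rho^*e^{ikx}+\sigma a_\rho e^{-ikx}).
\end{aligned}\tag{3.1}$$

These fields satisfy (2.1). The auxiliary field $\rho$ realizes (2.6) through the familiar Liouville form [14]

$$L=\sigma:\!\rho^2\!:+\,\alpha\rho',\qquad 12\pi\sigma\alpha^2=25-D.\tag{3.2}$$

Here $\alpha$ is real, $\sigma=1$ for $D\le25$, and $\sigma=-1$ for $D\ge27$. To check (2.6), one uses $i[L(f),\rho]=(f\rho)'-\frac12\sigma\alpha f''$ and the central charge 1 of $\sigma:\!\rho^2\!:$. For $D=26$ we omit $\rho$ and set $L=0$. The B-field is then

$$b=\epsilon w\,+:\!u'w+J^mJ^m-i(2\bar cc'+\bar c'c)\!:+\,L.\tag{3.3}$$

Let $\Theta$ be the unitary involution which fixes $\Omega$ and acts by conjugation as

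$$a_u^*\to-ia_w^*,\qquad a_c^*\to-a_{\bar c}^*,\qquad a_m^*\to a_m^*,\qquad a_\rho^*\to\sigma a_\rho^*.$$

The indefinite inner product of the theory is $\langle\chi,\psi\rangle=(\chi,\Theta\psi)$. All the fields above are hermitian with respect to it. The positive norm serves only to complete the state space, a step which an indefinite-metric theory requires as a separate choice [15].

We call $u,w,c,\bar c$ the *quartet*, and $J^m,\rho$ the *matter* fields. In terms of the number operators of the quartet, define

$$N=N_u+N_w+N_c+N_{\bar c},\qquad \nu=N_u+N_c-N_w-N_{\bar c}.\tag{3.4}$$

We call $\nu$ the degree. The fields $u,c$ raise it by one and $w,\bar c$ lower it by one. Moreover,

$$|\nu|\le N,\qquad \Theta\nu=-\nu\Theta.\tag{3.5}$$

The translation generator is $P=\sum\int k\,a^*a\,dk$, summed over all species. It equals the integral over $x$ of the quadratic part of (3.3).

We use test functions whose Fourier transforms are bounded and compactly supported. Let $\mathcal C$ consist of the vectors with finitely many quanta and bounded wave functions of compact support. Smeared Wick polynomials preserve $\mathcal C$. Their products can be reordered on $\mathcal C$ by Wick's theorem, since all momentum integrals extend over bounded regions.

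Let $\mathcal P\subset\mathcal C$ be the space generated from $\Omega$ by polynomials in the smeared $c,\bar c,J,b$. Its closure is

$$\mathcal H=\mathcal F_4\otimes\mathcal F_\perp\otimes\mathcal H_L.\tag{3.6}$$

Here $\mathcal F_4$ and $\mathcal F_\perp$ are the Fock spaces of the quartet and of the $J^m$, and $\mathcal H_L$ is the closed span of the vectors $L(f_1)\cdots L(f_n)\Omega$. Indeed, $c,\bar c,J$ generate a dense subspace of $\mathcal F_4\otimes\mathcal F_\perp$, and $b(f_1)\cdots b(f_n)\Omega$ differs from $L(f_1)\cdots L(f_n)\Omega$ by terms with fewer $L$'s. Induction on $n$ gives (3.6).

## 4. Wightman functions and field-equation anomaly

Splitting a test function according to the sign of the momentum splits each of $c,\bar c,J,b,L$ into a part which annihilates $\Omega$ and a part whose adjoint does so. By moving the former to the right, one expresses every Wightman function through the (anti)commutators. The result is therefore independent of the device (3.2). Since (2.2) has no central term, all Wightman functions of $b$ alone vanish.

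The other functions follow from Wick's theorem. Put

$$G_{ab}=-\frac1{4\pi(x_a-x_b\mp i0)^2},\qquad S_{ab}=\frac i{2\pi(x_a-x_b\mp i0)},$$

with the upper sign for $a<b$. A connected graph containing an external $J$, $c$ or $\bar c$ is a single chain through all the $b$'s. The chain ends at a second external field or at the term $2p\cdot J$ of one $b$. Up to reordering, the nonvanishing truncated functions are thus

$$\langle J^M(x_1)b(x_2)\cdots b(x_{n-1})J^N(x_n)\rangle_T=2^{n-2}\eta^{MN}\sum_\tau G_{1\tau_2}G_{\tau_2\tau_3}\cdots G_{\tau_{n-1}n},\tag{4.1}$$

$$\langle J^M(x_1)b(x_2)\cdots b(x_n)\rangle_T=2^{n-1}p^M\sum_\tau G_{1\tau_2}G_{\tau_2\tau_3}\cdots G_{\tau_{n-1}\tau_n},\tag{4.2}$$

$$\langle c(x_1)b(x_2)\cdots b(x_{n-1})\bar c(x_n)\rangle_T=(-i)^{n-2}\sum_\tau\prod_{a=2}^{n-1}(\partial_a^{\rm L}+2\partial_a^{\rm R})\,S_{1\tau_2}\cdots S_{\tau_{n-1}n}.\tag{4.3}$$

Here $\tau$ runs over the permutations of the labels of the $b$'s. The derivatives $\partial_a^{\rm L}$ and $\partial_a^{\rm R}$ act on the left and the right factor containing $x_a$.

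For $p=0$, (4.2) vanishes. Equation (4.1) is (5.11) of [6] differentiated at both ends, and (4.3) is (5.15) of [6]. Our representation thus contains the solution of Abe and Nakanishi.

The recursion just described makes the Wightman functions of $L$ polynomials in its central charge. When that charge is a positive integer, they are the functions of the stress tensor of so many free bosons, whose connected graphs are single loops. A polynomial is determined by its values at the positive integers. Hence, for every $D$ and every $n\ge2$,

$$\langle L(x_1)\cdots L(x_n)\rangle_T=(26-D)\,2^{n-1}\sum_\gamma\prod_{a=1}^nG_{a\gamma(a)},\tag{4.4}$$

where $\gamma$ runs over the $(n-1)!$ cycles of length $n$. In particular,

$$\langle L(f)\Omega,L(f)\Omega\rangle=\frac{26-D}{48\pi^2}\int_0^\infty k^3|\hat f(k)|^2dk.\tag{4.5}$$

Consider any Wightman function of $b$, $L$ and Wick polynomials in the free fields. On substituting $b=\tilde T+L$, it becomes a sum of free-field functions multiplied by functions of $L$ alone. If it contains at least one $L$, every term carries the factor $26-D$. This extends to all orders the behavior observed in [6] for two and three points.

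## 5. BRS charge

The anomaly-free charge of [6,7] is $\int(-bc+i\bar ccc')\,dx$. Substituting (3.3) and normal-ordering, we define

$$Q=\epsilon Q_0+Q_1,\tag{5.1}$$

$$Q_0=-\int cw\,dx=\int_0^\infty dk\,(ia_c^*a_u+a_w^*a_{\bar c}),\tag{5.2}$$

$$Q_1=-\int:\!c\,(u'w+J^mJ^m+L)+i\bar ccc'\!:dx.\tag{5.3}$$

The integral over $x$ imposes momentum conservation. As all $k$ are positive, terms made of creators only or of annihilators only drop out. Thus $Q$ preserves $\mathcal C$, commutes with $P$, annihilates $\Omega$, and is hermitian for $\langle\cdot,\cdot\rangle$. The operator $Q_0$ preserves the degree and $Q_1$ raises it by one.

Single contractions give $i[Q,X\}=\delta_*X$ for $X=c,\bar c,\phi'$. In particular,

$$\{Q,\bar c(f)\}=b(f).\tag{5.4}$$

The remaining identities follow from a standard ghost-number argument [16]. Suppose that a normal-ordered polynomial $Y$ in the oscillators (anti)commutes with every $\bar c(g)$. Then $Y$ contains neither $a_c^*$ nor $a_{\bar c}$. If it has positive ghost number $N_c-N_{\bar c}$, it must vanish.

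By (5.4) and the Jacobi identity,

$$\{[b(f),Q],\bar c(g)\}=[b(f),b(g)]-\{Q,[b(f),\bar c(g)]\}.$$

The right-hand side is zero, because $b$ and $\bar c$ obey the same relation (2.2). Hence $[Q,b(f)]=0$. It follows that $[Q^2,\bar c(g)]=[Q,b(g)]=0$, so that

$$Q^2=0\tag{5.5}$$

for every $D$, in agreement with [7].

Since $Q$ is hermitian and $Q\Omega=0$, we have $\langle\delta_*(X_1\cdots X_n)\rangle=0$. These are the Ward–Takahashi identities for all $n$. Statement (A) is proved.

## 6. Estimate of the nonlinear terms

For real $s$, put $\|\psi\|_s=\|(1+N)^s\psi\|$. In this section all vectors lie in the spectral subspace $P\le\Lambda$. The constants $C$ and $C_s$ depend only on $D$ and $s$, and may change from line to line. We shall show that

$$\|Q_1\psi\|_s\le C_s\Lambda^{3/2}\|\psi\|_{s+1/4}.\tag{6.1}$$

What matters is that the exponent $1/4$ is smaller than the exponent $1/2$ belonging to $Q_0$. The method resembles the $N_\tau$ estimates of constructive field theory [17].

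The term $\alpha c\rho'$ of (5.3) gives operators of the form $\int k^{3/2}a_1^*(k)a_2(k)\,dk$. By the Schwarz inequality, their matrix elements are at most

$$\Lambda^{1/2}\|P^{1/2}\chi\|\,\|P^{1/2}\psi\|\le\Lambda^{3/2}\|\chi\|\,\|\psi\|.$$

The rest of $Q_1$ is a finite sum of operators

$$V=\iint\kappa(k,r)\,a_1^*(k+r)\,a_2(k)\,a_3(r)\,dk\,dr\tag{6.2}$$

and of adjoints of such operators. Each vertex has either no matter leg or two. A vertex without matter legs contains one derivative, and each matter leg carries the square root of its momentum. With $K=k+r$, there are three cases, to each of which we assign a weight $\omega$.

| annihilated quanta | bound on $\lvert\kappa\rvert^2$ | weight $\omega(k,r)$ |
|---|---|---|
| both quartet | $CK^2$ | $\Lambda^{1/2}(k\,r^{1/2}+r\,k^{1/2})$ |
| both matter | $Ckr$ | $kr$ |
| $a_2$ matter, $a_3$ quartet | $CKk$ | $\Lambda^{1/2}k\,r^{1/2}$ |

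In each case,

$$\int_0^K\frac{|\kappa(k,K-k)|^2}{\omega(k,K-k)}\,dk\le CK\qquad(K\le\Lambda).\tag{6.3}$$

In the first case this follows from $\omega\ge\frac12\Lambda^{1/2}K\min(k,r)^{1/2}$, which bounds the integral by $CK^{3/2}\Lambda^{-1/2}$. The second case is immediate. In the third, the integral is again at most $CK^{3/2}\Lambda^{-1/2}$.

Now let $N\psi=n\psi$. In any configuration of quanta in $\psi$, the sum of all momenta is at most $\Lambda$. The sum of the square roots of the $n$ quartet momenta is therefore at most $(n\Lambda)^{1/2}$. Square roots occur in $\omega$ only for quartet quanta, so

$$\iint\omega(k,r)\,\|a_2(k)a_3(r)\psi\|^2\,dk\,dr\le2\Lambda^2(1+n)^{1/2}\|\psi\|^2.\tag{6.4}$$

No bound on the number of matter quanta has been used.

We apply the Schwarz inequality first in $k$, using (6.3), and then in $K$, using (6.4):

$$\begin{aligned}
|(\chi,V\psi)|&\le C\int_0^\Lambda dK\,K^{1/2}\|a_1(K)\chi\|\Big(\int_0^K\omega\,\|a_2(k)a_3(K-k)\psi\|^2dk\Big)^{1/2}\\
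&\le C\,\|P^{1/2}\chi\|\,\Lambda(1+n)^{1/4}\|\psi\|\\
&\le C\Lambda^{3/2}(1+n)^{1/4}\|\chi\|\,\|\psi\|.
\end{aligned}\tag{6.5}$$

Each term of $Q_1$ changes $N$ by a definite amount $\pm1$. The adjoint terms therefore obey the same bound, and the weight $(1+N)^s$ can be moved through each term at the cost of a constant. This proves (6.1).

Next we invert $Q_0$. From (5.2),

$$Q_0^2=0,\qquad\{Q_0,Q_0^*\}=N.\tag{6.6}$$

Hence $Q_0$ and $Q_0^*$ have norm at most $n^{1/2}$ on the subspace $N=n$. Let $\Pi$ be the projection onto $N=0$, and put $h=Q_0^*N^{-1}(1-\Pi)$. Then $h$ preserves the degree, and

$$Q_0h+hQ_0=1-\Pi,\qquad h^2=h\Pi=\Pi h=\Pi Q_0=Q_0\Pi=0,\tag{6.7}$$

$$\|h\psi\|_{s+1/2}\le\sqrt2\,\|\psi\|_s.\tag{6.8}$$

Let $A$ be either $hQ_1$ or $Q_1h$. By (6.1) and (6.8),

$$\|A\psi\|_{s+1/4}\le C_s\Lambda^{3/2}\|\psi\|_s.$$

If $\psi$ has degree $\nu$, then $A\psi$ has degree $\nu+1$. By (3.5) it contains at least $|\nu+1|$ quartet quanta, whence

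$$\|A\psi\|_s\le C_s\Lambda^{3/2}(1+|\nu+1|)^{-1/4}\|\psi\|_s.\tag{6.9}$$

We iterate this inequality. Among the $n$ numbers $1+|\nu+1|,\dots,1+|\nu+n|$, the $j$-th smallest is at least $j/2$. Their product is thus at least $n!/2^n$, whatever $\nu$ may be. Different degrees are orthogonal in the positive scalar product and remain so under $A^n$. Consequently, for every $\psi$,

$$\|A^n\psi\|_s\le\frac{(C_s\Lambda^{3/2})^n}{(n!)^{1/4}}\,\|\psi\|_s.\tag{6.10}$$

*The Neumann series for $(1+hQ_1)^{-1}$ and $(1+Q_1h)^{-1}$ therefore converge in operator norm for every $s$ and every $\Lambda$.* No smallness assumption is involved.

Let $\mathcal D_{\mathcal F}$ be the space of vectors which have bounded $P$ and for which all $\|\psi\|_s$ are finite. The operators $Q_0$, $Q_1$, $h$ and the two inverses preserve it. Hermiticity and nilpotency of $Q$ extend to it from $\mathcal C$ by continuity. Put

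$$\mathcal D=\mathcal D_{\mathcal F}\cap\mathcal H.$$

This space contains $\mathcal P$ and is dense in $\mathcal H$.

The same operators preserve $\mathcal D$. Only the term $\int cL\,dx$ needs checking. Let $\chi,\psi\in\mathcal C$ belong to $\mathcal F_4\otimes\mathcal F_\perp$, let $\xi$ be a polynomial in $L$ applied to $\Omega$, and let $\xi'\perp\mathcal H_L$. The matrix element of $\int cL\,dx$ between $\chi\otimes\xi'$ and $\psi\otimes\xi$ is $(\xi',L(g)\xi)$, where $g(x)=(\chi,c(x)\psi)$ is an admissible test function. It therefore vanishes.

Since $\mathcal H$ is translation invariant, the spectral projections of $P$ preserve it, and they commute with $Q_1$. We may thus cut off the energy and use (6.1) to pass from the vectors $\psi\otimes\xi$ to all of $\mathcal D$.

## 7. Physical subspace

We now take $p\ne0$, so that $Q=Q_0+Q_1$. The physical subspace and the transverse subspace are

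$$\mathcal V_{\rm phys}=\{\psi\in\mathcal D:\ Q\psi=0\},\qquad\mathcal D_\perp=\Pi\mathcal D.$$

The latter consists of the vectors of bounded energy in $\mathcal F_\perp\otimes\mathcal H_L$. Define the dressing operator

$$I=(1+hQ_1)^{-1}\Pi=\sum_{n=0}^\infty(-hQ_1)^n\,\Pi.\tag{7.1}$$

The algebra below is that of the homological perturbation lemma [18], and (6.10) justifies each step. It is valid in $\mathcal D_{\mathcal F}$ as well as in $\mathcal D$.

First, suppose that $Q\psi=0$ and $h\psi=0$. Then (6.7) gives $\psi=\Pi\psi+hQ_0\psi=\Pi\psi-hQ_1\psi$. Hence

$$Q\psi=h\psi=0\quad\Longrightarrow\quad\psi=I\,\Pi\psi.\tag{7.2}$$

Second, we show that $QI=0$. Let $\psi=I\xi$ with $\Pi\xi=\xi$, so that $\psi=\xi-hQ_1\psi$. Then $h\psi=0$ and $\Pi\psi=\xi$. By (6.7),

$$hQ_0\psi=\psi-\xi=-hQ_1\psi,$$

that is, $hQ\psi=0$. Since $Q^2=0$, we can apply (7.2) to $Q\psi$ and obtain $Q\psi=I\,\Pi Q_1\psi$. All components of $Q_1\psi$ have positive degree, whereas the range of $\Pi$ has degree zero. Thus $Q\psi=0$.

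Third, let $\psi$ be any vector with $Q\psi=0$, and put $\chi=(1+Q_1h)^{-1}\psi$. By (6.7),

$$\psi-Qh\chi=\chi-Q_0h\chi=\Pi\chi+hQ_0\chi.$$

This vector is annihilated by both $Q$ and $h$. From (7.2) we conclude that

$$\psi=I\,\Pi\chi+Q\,h\chi.\tag{7.3}$$

Fourth, $I\xi-\xi$ has only components of positive degree. By (3.5), the indefinite inner product pairs degree $\nu$ only with degree $-\nu$. Therefore

$$\langle I\xi',I\xi\rangle=\langle\xi',\xi\rangle\qquad(\Pi\xi=\xi,\ \Pi\xi'=\xi').\tag{7.4}$$

If $I\xi$ lies in the range of $Q$, the left-hand side vanishes for every $\xi'\in\Pi\mathcal D_{\mathcal F}$. The choice $\xi'=\Theta\xi$ then gives $\xi=0$.

We have thus obtained

$$\boxed{\ \mathcal V_{\rm phys}=I\mathcal D_\perp\oplus Q\mathcal D\ }\tag{7.5}$$

where $Q\mathcal D$ is orthogonal to $\mathcal V_{\rm phys}$ and $I$ is an isometry commuting with $P$. Since $I$ preserves the ghost number, the whole cohomology has ghost number zero.

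For $D\le26$, $\Theta$ is the identity on $\mathcal D_\perp$. The inner product on $\mathcal V_{\rm phys}$ is then positive semidefinite, its null vectors are exactly $Q\mathcal D$, and the completed quotient is

$$\mathcal H_{\rm phys}\cong\mathcal F_\perp\otimes\mathcal H_L.\tag{7.6}$$

At $D=26$ we have $\mathcal H_L=\mathbb C$. For $D<26$, $\mathcal H_L$ is the vacuum space of the Virasoro field with central charge $26-D$. For $D>26$, (4.5) and (7.4) show that $IL(f)\Omega$ is a physical state of negative norm whenever $\hat f$ is nonzero on the positive axis. This proves (B).

Positivity does not depend on the regularity imposed in $\mathcal D$. Let $D\le26$, and let $\psi$ be any vector of $\mathcal H$ which is orthogonal to $Q\mathcal D$ in the indefinite inner product. Its component $\psi_\Lambda$ with $P\le\Lambda$ satisfies $Q\psi_\Lambda=0$ in the norm $\|\cdot\|_{-1/2}$. The derivation of (7.3) still applies, with $\|h\chi\|_{1/2}<\infty$, and gives $\langle\psi_\Lambda,\psi_\Lambda\rangle=\|\Pi\chi\|^2$. Letting $\Lambda\to\infty$, we find $\langle\psi,\psi\rangle\ge0$.

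The simplest dressed states can be written in closed form. Put $U=x+u(x)$, and let $\{U,x\}=U'''/U'-\frac32(U''/U')^2$ be its Schwarzian derivative. Then

$$IJ^m(f)\Omega=\int f(U)\,J^m\,dx\;\Omega,\tag{7.7}$$

$$IL(f)\Omega=\int\frac{f(U)}{U'}\Big(L+\frac{26-D}{24\pi}\{U,x\}\Big)dx\;\Omega,\tag{7.8}$$

where the right-hand sides are expanded in powers of $u$. These are continuum analogues of the states of Del Giudice, Di Vecchia and Fubini [19] and of Brower [1].

To verify them, note that $u$ has no contraction with itself or with matter, so that $Q$ acts on these products as a derivation. We have

$$\delta_*U=-cU',\qquad\delta_*L=-cL'-2c'L+\frac{26-D}{24\pi}c''',$$

and $\delta_*\{U,x\}=-c\{U,x\}'-2c'\{U,x\}-c'''$. Each integrand therefore transforms into a total derivative. Its term $\psi_n$ of degree $n$ satisfies $Q_0\psi_{n+1}+Q_1\psi_n=0$. Also $h\psi_n=0$, because $\psi_n$ has no $c$ or $w$ quanta. By (6.7), $\psi_{n+1}=-hQ_1\psi_n$, so the expansions coincide with (7.1) and converge by (6.10).

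## 8. Cases in which only the vacuum survives

Let $\chi,\psi\in\mathcal D$ be annihilated by $Q$. By (5.4), which extends to $\mathcal D$ by continuity,

$$\langle\chi,b(f)\psi\rangle=0.\tag{8.1}$$

Take $f_R(x)=f(x/R)$ with $R\ge1$, where $f(0)=1$ and $\hat f$ is smooth and supported in $[-1,1]$. Write $b=\epsilon w+b_0$. We first show that

$$\lim_{R\to\infty}\langle\chi,b_0(f_R)\psi\rangle=\langle\chi,P\psi\rangle\qquad\text{for all }\chi,\psi\in\mathcal D_{\mathcal F}.\tag{8.2}$$

The quantities $\int|\hat f_R|\,dk$ and $M_j=(\int|k|^j|\hat f_R|^2dk)^{1/2}$, $j=1,2,3$, are bounded uniformly in $R$. On the subspace $P\le\Lambda$, the terms of $b_0(f_R)$ are estimated as follows.

- The terms $a^*(k)a(r)$ have the kernel $\hat f_R(k-r)$, multiplied by $O(\sqrt{kr})$ for matter and by $O(k+r)$ for the quartet. Young's inequality bounds their matrix elements by a constant times $\|P^{1/2}\chi\|\|P^{1/2}\psi\|$ and $\Lambda\|N^{1/2}\chi\|\|N^{1/2}\psi\|$, respectively.
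- The terms $a(k)a(r)$ have the kernel $\hat f_R(-k-r)$ with the same factors. Acting on $\psi$, they are bounded by $CM_1\|P\psi\|$ and $CM_3\|N\psi\|$, respectively.
- The annihilation part of $\alpha\rho'$ is bounded by $CM_2\|P^{1/2}\psi\|$.

The remaining terms are adjoints of terms of these types. Thus the matrix element in (8.2) is at most a constant times $\|\chi\|_1\|\psi\|_1$, uniformly in $R$.

It therefore suffices to take vectors with finitely many quanta and smooth wave functions supported away from zero momenta. For such vectors only the terms $a^*a$ contribute at large $R$. Since $\hat f_R\to2\pi\delta$, these terms tend to $P$. This proves (8.2).

For $p=0$, (8.1) and (8.2) give $\langle\chi,P\psi\rangle=0$. The vector $e^{itP}\psi$ is also annihilated by $Q$, so $\langle\chi,e^{itP}\psi\rangle$ is independent of $t$. Averaging over $t$ projects onto the kernel of $P$, which is $\mathbb C\Omega$. Hence

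$$\langle\chi,\psi\rangle=\langle\chi,\Omega\rangle\langle\Omega,\psi\rangle.\tag{8.3}$$

For $p\ne0$, suppose that $\chi,\psi\in\mathcal P$. The generators of $\mathcal P$ contain $u$ only as $u'$. Their wave functions are therefore bounded by a constant times the product of the momenta of the $u$ quanta. The field $w$ contracts only with $u$, and so

$$|\langle\chi,w(f_R)\psi\rangle|\le\text{const}\int|k\hat f_R(k)|\,dk=O(1/R).$$

We obtain (8.3) once more. Statement (C) is proved.

Finally, we restore both chiralities, with null vectors $p_\pm=\langle\partial_\pm\phi\rangle$. The state space is the graded tensor product and $Q$ is the sum of the two charges.

If both vectors are nonzero, replace $Q_0,Q_1,N,\nu,P$ by their sums over the chiralities. Sections 6 and 7 then hold without change, and for $D\le26$ the physical Hilbert space is the tensor product of two copies of (7.6).

If one vector vanishes, apply the argument leading to (8.3) to the B-field of that chirality. The inner product of physical states then depends only on their components without quanta of that chirality, and the problem reduces to the other one.

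## 9. Discussion

Nilpotency of the BRS charge places no condition on $D$ in the formulation of Abe and Nakanishi. Nor does positivity in their vacuum, since by (C) its physical Hilbert space is one-dimensional. The condition appears in the vacua with $\langle\phi\rangle=p_+x^++p_-x^-$, which describe an extended string. There the field $U$ supplies a physical coordinate, and the vacuum has nontrivial physical excitations.

In these vacua the field-equation anomaly is observable. Although $b$ has vanishing matrix elements between physical states, the difference $b-\tilde T$ survives in the dressed form (7.8), with the norm (4.5). It plays the part that the longitudinal modes play for the finite string. *For $D<26$ the anomaly is a physical degree of freedom of positive norm, for $D=26$ it is absent, and for $D>26$ it destroys positivity.*

The results concern the conformal gauge, the derivatives of the scalar fields, and vacua with $\langle L\rangle=0$. They also refer to a Fock completion. Some enlargement of the polynomial states is unavoidable by (C), but the completion is not unique. One may change $\bar\ell$, or replace $\|\psi\|$ by $\|\lambda^\nu\psi\|$ with $\lambda>0$. Neither change affects (B), since $\bar\ell$ was arbitrary and the rescaling only alters the constants in Sec. 6. We have not examined completions that are not of Fock type. The de Donder gauge and the action of the target-space Lorentz group on (7.6) are also left open.
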